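# A short proof that bounded automorphisms of fields with operators are the obvious ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blossier, Hardouin and Martin-Pizarro proved that a bounded automorphism of a field with operators is a product of the associated automorphisms, the Frobenius, and their inverses. Their proof and Wagner's later one both rest on stabilisers in simple theories and on the structure of algebraic subgroups of vector groups. We give a proof that uses neither. We take a least polynomial relation between a generic element and its image, and show directly that it has the form $\lambda\chi(x)+\mu\psi(y)$ for field endomorphisms $\chi$ and $\psi$.

## 1. Previous work and what is new

Lascar [La] showed that the only bounded automorphism of a saturated algebraically closed field of characteristic $0$ is the identity. Ziegler showed that in characteristic $p$ the bounded automorphisms are the powers of Frobenius (see [La, BHM]). Konnerth [Ko] treated differentially closed fields. Blossier, Hardouin and Martin-Pizarro [BHM, Théorème 3.1] proved a common generalisation to fields with operators. I know of two proofs of it, which are also the two cited in [BCHM].

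* **The proof in [BHM]** uses Morley sequences and a hypothesis on canonical bases to produce pairwise independent triples. It applies Ziegler's stabiliser lemma three times: in $\mathbb G_a^2$, in $\mathbb G_m^2$, and in a vector group over the pure algebraic closure. The description of algebraic subgroups of vector groups gives a linear equation, which is then minimised.
* **Wagner's proof [W2]** first shows that a bounded automorphism of any field with a simple theory is definable. This uses hyperimaginaries, the stabiliser lemma, locally connected components and their normalisers. A second part uses compactness, Zariski closures and algebraic subgroups of vector groups to obtain a linear equation, which is again minimised.

What is new here is the proof. It makes one minimal choice at the outset, among all polynomial relations, and uses that minimality three times. From model theory it needs only symmetry and extension of independence and the basic properties of generic elements. From algebra it needs Dedekind's independence of characters. It uses no stabilisers, connected components, canonical bases, Morley sequences, hyperimaginaries or algebraic groups, and it never invokes the independence theorem.

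We obtain the theorem of [BHM] in full, without using any of its lemmas. Its Hypothesis 6 and its assumption that the field is separably closed are not needed, and $\aleph_0$-saturation suffices. As in [W2], the automorphism need only preserve the field structure. We do not reprove Wagner's more general definability theorem.

Several ingredients are borrowed. The triangular form of the operators, and the subtraction of a dilated copy from a minimal equation, come from [BHM]. Arguments of this kind go back to Artin's proofs of the linear and algebraic independence of homomorphisms [Lg, Ch. VI]. The use of the affine group and Lemma 3 below come from [W2]. Step 1 of our proof is an elementary replacement for the use of [W1, Lemma 3.5.5].

## 2. Setting and statement

Let $K$ be an infinite field, possibly with extra structure. We assume that $K$ is $\kappa$-saturated for some infinite cardinal $\kappa$. All parameter sets $B,C,D\subseteq K$ have size less than $\kappa$. The reader may take $\kappa=\aleph_0$, so that they are finite. We write $Ba$ for $B\cup\{a\}$.

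### Operators

We are given a well-ordered family of $\emptyset$-definable additive maps $K\to K$, called *letters*. A *word* is a finite sequence of letters. It acts on $K$ by composition, the first letter being applied first. The empty word acts as the identity. Fix a subfield $k_0\subseteq\operatorname{dcl}(\emptyset)$ and put
$$\langle B\rangle=k_0\big(\theta(b): b\in B,\ \theta\text{ a word}\big).$$

We make two assumptions.

**(A)** Each letter $F$ has an *associated* field endomorphism $\sigma_F$ of $K$ such that, for every $u\in K$, the map $x\mapsto F(ux)-\sigma_F(u)F(x)$ is a $K$-linear combination of letters smaller than $F$.

**(B)** The theory of $K$ is simple. Two elements $a,t$ are independent over $B$, written $a\downarrow_B t$, if and only if $\langle Ba\rangle$ and $\langle Bt\rangle$ are algebraically independent over $\langle B\rangle$.

Section 5 checks that these hold in the setting of [BHM]. Let $\Gamma$ be the monoid generated under composition by the $\sigma_F$ and, in positive characteristic, the Frobenius.

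### Generic elements

We use the following standard facts about generics of the additive group of a field with a simple theory ([Pi]; [W1, Ch. 4]).

* **(G1)** Elements generic over $B$ exist, and they do not lie in $\operatorname{dcl}(B)$. Whether $a$ is generic over $B$ depends only on the type of $(a,B)$.
* **(G2)** For $B\subseteq C$, an element $a$ is generic over $C$ if and only if it is generic over $B$ and $a\downarrow_B C$.
* **(G3)** If $a$ is generic over $B$, so is $ua+v$ for all $u,v\in\operatorname{dcl}(B)$ with $u\ne0$.

By (G2), genericity over $B$ passes to any parameter set contained in $\operatorname{dcl}(B)$. Symmetry and extension of independence give two further facts.

* **(G4)** If $a$ is generic over $B$ and $b$ is generic over $Ba$, then $a$ is generic over $Bb$.
* **(G5)** If $b$ is generic over $B$, $t\in K$ and $C\supseteq B$, then there is $(b',t')\equiv_B(b,t)$ with $b'$ generic over $C$.

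### Bounded automorphisms

An element $e$ belongs to $\operatorname{cl}(B)$ if, for every $C\supseteq B$, every element generic over $C$ is generic over $Ce$. By saturation this depends only on the type of $(e,B)$.

In [BHM] the condition is imposed only on realisations of one generic type $q$, which is equivalent. Indeed, given $a$ generic over $C$, take $b\models q$ generic over $Ca$ and put $h=a-b$. By (G3) and (G4), $b$ is generic over $Ch$. Hence $b$ is generic over $Che$, and so is $a=b+h$.

A field automorphism $\tau$ of $K$ is *bounded* if there is a set $D$ such that $\tau(a)\in\operatorname{cl}(Da)$ for every $a$ generic over $D$.

> **Theorem.** Assume (A) and (B), and let $\tau$ be a bounded field automorphism of $K$. Then $\psi\circ\tau=\chi$ for some $\chi,\psi\in\Gamma$.
>
> If all the $\sigma_F$ are automorphisms, then $\tau$ is a product of the $\sigma_F$ and their inverses, together with the Frobenius and its inverse when $K$ is perfect of positive characteristic.

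## 3. Two lemmas on polynomials

The finite sequences from a well-ordered set are well-ordered by comparing lengths first and then comparing lexicographically. Order the words in this way.

The *variables* are the symbols $\theta(x)$ and $\theta(y)$, for $\theta$ a word. Order each kind as the words are ordered, with every $\theta(x)$ before every $\theta(y)$. A *monomial* is a finite sequence of variables. Monomials are again ordered by length and then lexicographically. Each monomial defines a function of $z=(x,y)\in K^2$, namely the product of its entries.

A *polynomial* is a function $K^2\to K$ that is a $K$-linear combination of monomials. Its expression need not be unique. The *leading monomial* of a polynomial $P\neq0$ is the least $m$ such that $P$ is a combination of monomials $\le m$. A polynomial is *lower than* $P$ if it is a combination of monomials $<m$. The polynomials lower than $P$ form a vector space that does not contain $P$.

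We add and multiply in $K^2$ coordinatewise.

**Lemma 1.** *Let $P$ be a nonconstant polynomial. There is a function*
$$\chi_P(u_1,u_2)=\gamma_1(u_1)\cdots\gamma_r(u_1)\,\delta_1(u_2)\cdots\delta_s(u_2),\qquad \gamma_i,\delta_j\in\Gamma,\quad r+s\ge1,$$
*such that for all $u,w\in K^2$ the function $P(uz+w)-\chi_P(u)P(z)$ is a polynomial lower than $P$. In particular, $P(z+w)-P(z)$ is lower than $P$.*

*Proof.* For a word $\theta$, let $\sigma_\theta\in\Gamma$ be the corresponding composite of the $\sigma_F$. We claim that for $c\in K$,
$$\theta(cx)=\sigma_\theta(c)\,\theta(x)+(\text{a combination of smaller words of the same length}).$$
This is clear for the empty word. For the induction step, apply a letter $F$ to both sides and use (A). Apart from the term $\sigma_F(\sigma_\theta(c))\,F(\theta(x))$, we get only multiples of $F'(\theta(x))$ with $F'<F$ and of $F''(\theta'(x))$ with $\theta'<\theta$. This proves the claim.

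Words are additive. So the substitution $z\mapsto uz+w$ turns $\theta(x)$ into $\sigma_\theta(u_1)\theta(x)$ plus a combination of smaller variables and a constant, and similarly for $\theta(y)$. Multiplying out, it turns each monomial $m$ into $\chi_m(u)\,m$ plus smaller monomials, where $\chi_m(u)$ is the product of the factors $\sigma_\theta(u_i)$ that arise. Take $\chi_P=\chi_m$ for the leading monomial $m$ of $P$. ∎

**Lemma 2.** *If $\rho$ is a field endomorphism of $K$ and $(x,y)\mapsto\rho(x)$ is a polynomial, then $\rho\in\Gamma$.*

*Proof.* By Lemma 1, $(\rho(u)-\chi_\rho(u,1))\,\rho(x)$ is lower than $\rho(x)$ for every $u\in K$, so $\rho(u)=\chi_\rho(u,1)$. Thus $\rho$ is a pointwise product $\gamma_1\cdots\gamma_N$ of $N\geq1$ elements of $\Gamma$. Choose such an expression with $N$ least.

By minimality, no product of two or more of the factors equals $\gamma_1$. Moreover, the number $n$ of factors equal to $\gamma_1$ is nonzero in $K$, because in characteristic $p$ we could replace $p$ of them by the single factor $\mathrm{Frob}\circ\gamma_1$. Now
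$$1+\rho(u)=\rho(1+u)=\prod_{i=1}^N\big(1+\gamma_i(u)\big)=\sum_{S\subseteq\{1,\dots,N\}}\ \prod_{i\in S}\gamma_i(u).$$
Both ends are sums of characters $K^\times\to K^\times$. The nontrivial character $\gamma_1$ occurs on the right with coefficient $n\neq0$. Distinct characters are linearly independent, so $\gamma_1$ also occurs on the left. Hence $\rho=\gamma_1$. ∎

## 4. Proof of the Theorem

Let $\tau$ be bounded over $D$. In this section all parameter sets contain $D$. Write $\hat a=(a,\tau(a))$, so that $a\mapsto\hat a$ is a ring homomorphism $K\to K^2$. From (G4) and the definition of $\operatorname{cl}$ we get:

**(E)** *If $a$ is generic over $B$, $b$ is generic over $Ba$, and $t\in\operatorname{cl}(Db)$, then $a$ is generic over $Bbt$.*

**Lemma 3.** *For every $B$ there is $a$ such that $a$ and $\tau(a)$ are each generic over $B$.*

*Proof.* Choose $c$ with $\tau(c)$ generic over $B$, and choose $b$ generic over $B\hat c$. By (E), $\tau(c)$ is generic over $B\hat b$. By (G3), $a=b+c$ works. ∎

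Call a polynomial $P$ a *relation* if there are a set $B$ and an element $a$ generic over $B$ such that $P$ is $B$-definable and $P(\hat a)\in\operatorname{dcl}(B)$.

### Step 0. There is a nonconstant relation.

Take $a$ with $a$ and $\tau(a)$ each generic over $D$. They are dependent over $D$. Otherwise $\tau(a)$ would be generic over $Da$, hence over $Da\tau(a)$ by boundedness, contrary to (G1).

Choose transcendence bases of $\langle Da\rangle$ and $\langle D\tau(a)\rangle$ over $\langle D\rangle$ of the form $(\theta_i(a))_i$ and $(\eta_j(\tau a))_j$, where the $\theta_i$ and $\eta_j$ are words. By (B), these two families together satisfy a nonzero ordinary polynomial $f$ over $\langle D\rangle$. So
$$P(x,y)=f\big((\theta_i(x))_i,(\eta_j(y))_j\big)$$
is $D$-definable and vanishes at $\hat a$.

By (G5), take $t\equiv_D\tau(a)$ generic over $Da$. By (B), the $\theta_i(a)$ and the $\eta_j(t)$ are jointly algebraically independent over $\langle D\rangle$. Hence $P(a,t)\ne0$, and $P$ is nonconstant.

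### The minimal choice

From now on, let $P$ be a nonconstant relation with least leading monomial, witnessed by $B$ and $a$. Subtracting $P(0)\in\operatorname{dcl}(B)$, we may assume $P(0)=0$. By this choice:

**(M)** *Every relation lower than $P$ is constant.*

### Step 1. If $b$ is generic over $Ba$, then $P(\hat b)\in\operatorname{cl}(B)$.

Let $g$ be generic over some $C\supseteq B$. We must show that $g$ is generic over $C\cup\{P(\hat b)\}$.

Put $c=a-b$. By (G4) and (G3), $c$ is generic over $Bb$, and hence over $B\hat b$ by boundedness. By (E), $b$ is generic over $B\hat c$. So (G5) gives a pair
$$\beta=(b',t')\equiv_{B\hat c}\hat b\qquad\text{with $b'$ generic over }Cg\,\hat b\,\hat c .$$
Since $\tau(b)\in\operatorname{cl}(Db)$, we have $t'\in\operatorname{cl}(Db')$. Two applications of (E) show that
$$c\text{ is generic over }B\hat b\beta,\qquad g\text{ is generic over }C\beta .$$

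Consider
$$Q(z)=P(z+\hat b)-P(z+\beta).$$
This polynomial is definable over $B\hat b\beta$, and it is lower than $P$ by Lemma 1. We have $P(\hat c+\hat b)=P(\hat a)\in\operatorname{dcl}(B)$ and $\beta\equiv_{B\hat c}\hat b$, so $Q(\hat c)=0$. Thus $Q$ is a relation, and by (M) it is identically zero.

Setting $z=0$ gives $P(\hat b)=P(\beta)\in\operatorname{dcl}(C\beta)$. Since $g$ is generic over $C\beta$, Step 1 follows.

### Step 2. A functional equation.

Put $\chi(u)=\chi_P(\hat u)$ for $u\in K$. By the form of $\chi_P$, the map $\chi$ is multiplicative, with $\chi(0)=0$ and $\chi(1)=1$. We claim that
$$P(\hat uz+\hat v)=\chi(u)P(z)+P(\hat v)\qquad(u\in K^\times,\ v\in K,\ z\in K^2).\tag{1}$$

Fix $u$ and $v$. The polynomial $Q(z)=P(\hat uz+\hat v)-\chi(u)P(z)$ is lower than $P$ by Lemma 1. Choose $C\supseteq Bauv$ over which $Q$ is definable, and choose $b$ generic over $C$. Then $ub+v$ is also generic over $C$. By Step 1, the elements
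$$e_1=P(\hat u\hat b+\hat v),\qquad e_2=P(\hat b)$$
lie in $\operatorname{cl}(B)$. So $b$ is generic over $Ce_1e_2$, while $Q(\hat b)=e_1-\chi(u)e_2$ is definable over this set, provided we include $\chi(u)$ in $C$, as we may. Thus $Q$ is a relation. By (M) it is constant, with value $Q(0)=P(\hat v)$. This proves (1).

### Step 3. $P$ is additive.

Fix $w\in K^2$. The polynomial $Q(z)=P(z+w)-P(z)$ is lower than $P$ and definable over $Bw$. By (1) with $u=1$, we have $Q(\hat v)=P(w)$ for every $v\in K$, in particular for $v$ generic over $Bw$. So $Q$ is a relation. By (M) it is constant, which says that $P(z+w)=P(z)+P(w)$ for all $z$.

### Step 4. Conclusion.

Put $\lambda=P(1,0)$, $\mu=P(0,1)$ and $\psi=\chi\circ\tau^{-1}$. Equation (1) with $v=0$ gives $P(u,0)=\lambda\chi(u)$ and $P(0,\tau u)=\mu\chi(u)$. By Step 3,
$$P(x,y)=\lambda\chi(x)+\mu\psi(y).$$
Since $P$ is additive and nonzero, one of $\chi$ and $\psi$ is additive, and hence both are. So they are field endomorphisms, and in particular injective.

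By Lemma 3, take $b$ with $b$ and $\tau(b)$ each generic over $Ba$, and put $e=P(\hat b)$. By Step 1, each of $b$ and $\tau(b)$ is generic over $Be$, so neither lies in $\operatorname{dcl}(Be)$. If $\mu$ were $0$, then $b$ would be the unique solution of $P(x,0)=e$. If $\lambda$ were $0$, then $\tau(b)$ would be the unique solution of $P(0,y)=e$. Hence $\lambda\mu\neq0$.

It follows that $\chi(x)=\lambda^{-1}P(x,0)$ and $\psi(x)=\mu^{-1}P(0,x)$ are polynomials. By Lemma 2 they lie in $\Gamma$. Since $\psi\circ\tau=\chi$, the first assertion is proved.

Suppose now that all the $\sigma_F$ are automorphisms. If $K$ is perfect, every element of $\Gamma$ is invertible, and $\tau=\psi^{-1}\circ\chi$ has the required form. If $K$ is imperfect of characteristic $p$, write $\psi=\mathrm{Frob}^m\circ\alpha$ and $\chi=\mathrm{Frob}^n\circ\alpha'$, where $\alpha$ and $\alpha'$ are composites of the $\sigma_F$. Comparing the images of $\psi\circ\tau$ and $\chi$ gives $K^{p^m}=K^{p^n}$. Hence $m=n$ and $\tau=\alpha^{-1}\circ\alpha'$. ∎

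## 5. Recovering the statements of [BHM]

### The general theorem

In [BHM], $K$ has a subfield $\mathbb F$ named by constants and $\mathbb F$-linear operators $F_0=\mathrm{id},F_1,\dots,F_n$. There is a commutative $\mathbb F$-algebra $R$ with basis $\epsilon_0,\dots,\epsilon_n$ such that
$$\varphi:K\to K\otimes_{\mathbb F}R,\qquad \varphi(x)=\sum_k F_k(x)\epsilon_k,$$
is a homomorphism of $\mathbb F$-algebras.

Hypothesis 1 of [BHM] says that all residue fields of $R$ equal $\mathbb F$. If $\pi_0,\dots,\pi_t:R\to\mathbb F$ are the residue maps, the associated endomorphisms are $\sigma_i=(\mathrm{id}\otimes\pi_i)\circ\varphi$. Hypothesis 2 says that they are automorphisms. Their inverses are included in the language.

**Corollary** ([BHM, Théorème 3.1]). *Under the hypotheses of that theorem, every bounded automorphism of $K$ is a product of the $\sigma_i$ and their inverses, together with the Frobenius and its inverse if $K$ is algebraically closed of positive characteristic.*

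*Proof.* Take a composition series of ideals $R=I_0\supset\dots\supset I_{n+1}=0$. By Hypothesis 1, each $I_j/I_{j+1}$ is one-dimensional over $\mathbb F$, and $R$ acts on it through some $\pi_{i(j)}$. Pick $e_j\in I_j\setminus I_{j+1}$ and write $\varphi(x)=\sum_jG_j(x)e_j$. The $G_j$ span the same $\mathbb F$-space as the $F_k$.

Comparing coefficients of $e_j$ in $\varphi(ux)=\varphi(u)\varphi(x)$ shows that $G_j(ux)-\sigma_{i(j)}(u)G_j(x)$ is a $K$-linear combination of the $G_l(x)$ with $l<j$. So (A) holds for the letters
$$G_0<\dots<G_n<\sigma_0^{-1}<\dots<\sigma_t^{-1},$$
where each $\sigma_i^{-1}$ is associated with itself.

Take $k_0=\mathbb F$. By the product rule, $\langle B\rangle$ is the fraction field of the substructure generated by $B$, as in [BHM]. Hypothesis 3 says that $K$ is separably closed and sufficiently saturated. Hypotheses 4 and 5, as stated in Théorème 3.1, say that the theory is simple and that $a\downarrow_Bt$ holds exactly when $\langle Ba\rangle^{\rm alg}$ and $\langle Bt\rangle^{\rm alg}$ are linearly disjoint over $\langle B\rangle^{\rm alg}$. Over an algebraically closed field, linear disjointness is equivalent to algebraic independence [Lg, Ch. VIII]. So (B) holds and the Theorem applies. Finally, a perfect separably closed field is algebraically closed. ∎

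### The six examples

The introduction of [BHM] lists six classes of fields, and the Theorem applies to the $\aleph_0$-saturated models of each. In every case (B) is the known description of forking, which [BHM] also takes from the literature. Condition (A) follows from the product rule for the letters shown.

| Fields | Letters | Source for (B) |
|---|---|---|
| Algebraically closed | none | classical |
| Differentially closed, characteristic $0$, commuting derivations | $\delta_1,\dots,\delta_n$ | [Mc] |
| Generic difference fields | $\sigma,\sigma^{-1}$ | [CH] |
| Generic difference-differential fields, characteristic $0$ | $\delta,\sigma,\sigma^{-1}$ | [Bu] |
| Existentially closed with free operators, characteristic $0$ | as in the Corollary | [MS, Theorem 5.9] |
| Separably closed with a named finite $p$-basis | the Hasse derivations $\partial_{i,n}$ of the $p$-basis, ordered by $(n,i)$ | [LM, Corollary 1.4] |

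In the last row, (A) is the Leibniz rule $\partial_{i,n}(ux)=\sum_{l\le n}\partial_{i,n-l}(u)\,\partial_{i,l}(x)$, and every associated automorphism is the identity. We take $k_0=\mathbb F_p(\mathbf t)$, where $\mathbf t$ is the $p$-basis.

The cited description of forking for this row uses $\lambda$-functions in place of Hasse derivations, but this makes no difference. For $q=p^n$, write $x=\sum_\nu\lambda_\nu(x)^q\,\mathbf t^\nu$, where all multi-indices have entries less than $q$. Then
$$\partial_\mu(x)=\sum_\nu\binom{\nu}{\mu}\lambda_\nu(x)^q\,\mathbf t^{\nu-\mu},$$
which is a unitriangular linear system over $k_0$. So the Hasse derivations are $\emptyset$-definable, and the $\lambda$-closed field generated by $B$ is purely inseparable over $\langle B\rangle$. The two notions of algebraic independence therefore agree.
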